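# Cross-Validated Likelihood Consistently Selects the Number of Components in Gaussian Mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

Cross-validated likelihood is a standard way to choose the number of components of a mixture model. Its consistency has remained unresolved, and the theory of regular models suggests that it should overfit. We prove that it is consistent, with no penalty and at any fixed splitting ratio, for two families with unrestricted means. The first consists of Gaussian mixtures with an unknown common covariance matrix, in any dimension. The second consists of univariate Gaussian mixtures with unequal variances bounded below. The proof works with the optimization on the training fold. An overfitted model gains at least a multiple of $\log\log n$ in training likelihood, and no mixture close to the true density can gain as much. The fitted density is therefore far enough from the truth to lose on the validation fold. We also show that unrestricted means matter: for location mixtures with means in a compact set, the same procedure is inconsistent.

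## 1 Introduction

Gaussian mixtures are a basic tool for clustering and density estimation (McLachlan and Peel, 2000). Their use requires a choice of the number of components, called the order. Too small an order merges distinct subpopulations, and too large an order reports subpopulations that do not exist.

Most consistency results for this choice concern two kinds of methods. The first penalizes the likelihood. Leroux (1992) ruled out underestimation, and Keribin (2000) proved consistency of the BIC on compact parameter sets. Gassiat and van Handel (2013) removed the upper bound on the order and identified the smallest strongly consistent penalties. Later work includes Manole and Khalili (2021) and Nguyen and Nguyen (2025), and Gassiat and Naulet (2026) study minimax order estimation for separated location mixtures. The second kind tests the orders in sequence, for example with the split likelihood ratio of Wasserman et al. (2020). These methods need a penalty or a threshold.

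Smyth (2000) proposed to maximize the held-out likelihood instead. To our knowledge, the consistency of this rule has been neither proved nor disproved. The oracle inequality of van der Laan et al. (2004) concerns prediction risk and does not identify the order. In regular models, leave-one-out cross-validation (CV) behaves like the AIC (Stone, 1977), and CV overfits unless the training fraction tends to zero (Shao, 1993).

We show that Gaussian mixtures behave differently. Our starting point is an idea used by Li, Zhu and Zou (2022) for grouped panel models, following Zou, Wang and Li (2020) for change points. If an overfitted model must achieve a large loss reduction on the training fold, that reduction reappears as a penalty on the validation fold. For mixtures, a large reduction is supplied by the divergence of the likelihood ratio discovered by Hartigan (1985).

The transfer to the validation fold is the main difficulty. A spare component may improve the training likelihood by covering a few outliers, while changing the density too little to be detected on new data. In dimension $d$, we show that this route earns at most about $\frac{d-1}{2}\log\log n$ per spare component. The maximum likelihood estimator earns at least about $\frac d2\log\log n$. The gap between these constants gives consistency.

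Section 2 defines the procedure and compares our results with the closest earlier work. Section 3 treats a common covariance matrix. Section 4 treats unequal variances and bounded means, and Section 5 concludes. All proofs are in Appendices A–E.

## 2 Selection with Cross-Validation

### 2.1 Model and Notation

Let $X_1,\dots,X_N\in\mathbb R^d$ be independent with density $f_0$. Write $\phi_\Sigma$ for the $N(0,\Sigma)$ density and $\phi=\phi_I$. The model of order $K$ is

$$
\mathcal F_K=\Big\{\sum_{j=1}^K w_j\phi_\Sigma(\cdot-\mu_j):\ w_j\ge0,\ \sum_jw_j=1,\ \mu_j\in\mathbb R^d,\ \Sigma\succ0\Big\}.\tag{2.1}
$$

All results for (2.1) also hold, with the same proofs, when $\Sigma$ is fixed at its true value.

**General notation.** The squared Hellinger distance is $H^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$. For a training sample $X_1,\dots,X_n$, put

$$
\Lambda_n(f)=\sum_{i=1}^n\log\frac{f(X_i)}{f_0(X_i)},\qquad \ell=\log n,\qquad L=\log\log n,
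$$

$$
\mathcal B_K(\delta)=\{f\in\mathcal F_K:\ nH^2(f,f_0)\le\delta L\}.
$$

We write "w.h.p." for "with probability tending to one".

### 2.2 Selection Criterion

For $s=1,\dots,V$, split the indices into a training set $I_s$ of size $n_s$ and a disjoint validation set $J_s$ of size $v_s$. Let $\widehat f_{K,s}\in\mathcal F_K$ be the maximum likelihood fit on $I_s$. The order is estimated by

$$
\widehat K=\arg\max_{K\le K_{\max}}\mathrm{CV}(K),\qquad
\mathrm{CV}(K)=\sum_{s=1}^V\sum_{i\in J_s}\log\widehat f_{K,s}(X_i).\tag{2.2}
$$

This covers hold-out validation, $V$-fold CV and the Monte Carlo CV of Smyth (2000).

**Remark 1.** A heuristic explains why (2.2) can work. Suppose the fit moves away from $f_0$ along one direction whose standardized training score is $z$. It gains about $z^2/2$ in training. With $\rho=v_s/n_s$, its validation score relative to $f_0$ is approximately $N(-\rho z^2/2,\rho z^2)$. In a regular model $z$ is bounded in probability, so the sign of this score stays random. If optimization over many directions forces $z\to\infty$, the score is negative w.h.p.

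### 2.3 Comparison with Existing Results

The closest result is due to Shi and Drton (2024). They test the known density $N(0,1)$ against $(1-p)N(0,1)+pN(t,1)$, and derive the null limit of the split likelihood ratio. Their limit implies that hold-out validation prefers the null in this two-model problem. The same univariate model underlies the analysis of Hartigan's divergence by Bickel and Chernoff (1993) and Liu and Shao (2004). We allow any true order, any number of spare components, any dimension, and unknown weights, means and covariance. In one dimension we also allow unequal variances.

Yang (2007) showed for regression that CV needs no dominant validation set when competing procedures converge at different rates. Theorem 1 is a density version of that principle. The substance of the present paper is to prove that the rates differ, although every candidate model is parametric.

In Li, Zhu and Zou (2022), a quadratic expansion converts the training gain into a validation loss. Such an expansion fails here near extreme observations. Proposition 2 replaces it.

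## 3 Theoretical Properties

### 3.1 Technical Conditions

**(C1) (True model)** $f_0=\sum_{k=1}^{K_0}\pi_k\phi_{\Sigma_0}(\cdot-a_k)$, with positive weights and distinct means. The density $f_0$ and the bound $K_{\max}\ge K_0$ are fixed.

**(C2) (Splitting)** The number $V$ is fixed, and the splits are independent of the data. For each $s$, we have $n_s\to\infty$ and $(v_s/n_s)\log\log n_s\to\infty$.

**(C3) (Optimization)** Each $\widehat f_{K,s}$ is a measurable function of its training sample. Its training log-likelihood is w.h.p. within $1$ of the supremum over $\mathcal F_K$.

Condition (C1) imposes no minimum separation. Condition (C2) holds for every fixed splitting ratio, and even allows the validation fraction to tend to zero slowly. The tolerance in (C3) avoids questions about the existence of a maximizer.

### 3.2 Selection Consistency

Let $\widehat f_K$ denote a fit on a training sample of size $n$. We first reduce consistency to a lower bound on the error of overfitted models.

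**Theorem 1.** *Assume (C1)–(C3). Suppose that for each $K$ with $K_0<K\le K_{\max}$ there is $\delta>0$ such that*

$$
nH^2(\widehat f_K,f_0)\ge\delta\log\log n\quad\text{w.h.p.}\tag{3.1}
$$

*Then $P(\widehat K=K_0)\to1$.*

The proof is in Appendix B. To verify (3.1), we compare the training gain available in the whole model with the gain available near $f_0$. Put $m=K-K_0\ge1$.

**Proposition 1.** *Under (C1), for every $\varepsilon>0$, w.h.p.*

$$\sup_{f\in\mathcal F_K}\Lambda_n(f)\ge\Big(\frac{md}2-\varepsilon\Big)L.$$

**Proposition 2.** *Under (C1), for every $\varepsilon>0$ there is $\delta>0$ such that, w.h.p.,*

$$\sup_{f\in\mathcal B_K(\delta)}\Lambda_n(f)\le\Big(\frac{m(d-1)}2+\varepsilon\Big)L.$$

The two constants come from counting. A spare component can be placed at about $\ell^{d/2}$ nearly independent locations in a ball with radius of order $\sqrt\ell$. A mixture in $\mathcal B_K(\delta)$ with small $\delta$ can gain substantially only from observations near the boundary of the data cloud. That boundary offers about $\ell^{(d-1)/2}$ locations.

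**Theorem 2.** *Under (C1) and (C3), the bound (3.1) holds for every fixed $K>K_0$. Consequently, (C1)–(C3) imply $P(\widehat K=K_0)\to1$.*

Both propositions and Theorem 2 are proved in Appendix C. The gap between the propositions also leaves room for optimization error.

**Corollary 1.** *Theorem 2 remains true if the tolerance in (C3) is enlarged to $L/4$ for $K>K_0$, and if the fits for $K<K_0$ are arbitrary members of $\mathcal F_K$ computed from the training sample.*

## 4 Mixtures with Unequal Variances or Bounded Means

### 4.1 Unequal Variances

With component-specific variances the likelihood is unbounded, so a constraint is needed. Let $d=1$, fix $\lambda>0$, and consider

$$
\mathcal F_K=\Big\{\sum_{j=1}^Kw_j\phi_{\sigma_j^2}(\cdot-\mu_j):\ w_j\ge0,\ \sum_jw_j=1,\ \mu_j\in\mathbb R,\ \sigma_j^2\ge\lambda\Big\}.\tag{4.1}
$$

**Theorem 3.** *Let $f_0$ be a fixed member of (4.1) with $K_0\le K_{\max}$ distinct components, positive weights, and variances greater than $\lambda$. Under (C2) and (C3), the bound (3.1) holds for every fixed $K>K_0$, and $P(\widehat K=K_0)\to1$.*

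The proof is in Appendix D.

### 4.2 Bounded Means

Theory for penalized likelihood commonly assumes a compact parameter set. For CV, this restriction can destroy consistency.

**Theorem 4.** *In (2.1), fix $\Sigma=\Sigma_0$ and restrict the means to a compact set $\Theta$ that contains $a_1,\dots,a_{K_0}$ and at least one other point. Assume (C1)–(C3) for this model, with $K_{\max}>K_0$ and with all $n_s/N$ and $v_s/N$ bounded away from zero. Then*

$$\liminf_{N\to\infty}P(\widehat K>K_0)>0.$$

The proof is in Appendix E. Thus, for location mixtures, $V$-fold CV is consistent when the means are unrestricted and inconsistent on every compact set of this kind.

## 5 Conclusion

Cross-validated likelihood selects the order consistently in the models (2.1) and (4.1). The implicit penalty that we establish grows only like $\log\log n$, so the convergence may be slow, and we make no finite-sample claim.

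Three questions remain. The first concerns component-specific covariance matrices when $d\ge2$. A single component can then cover outliers in several distant directions, and Proposition 2 does not apply. The second is to allow a growing number of folds, including leave-one-out CV. The third is to remove the fixed bound $K_{\max}$.

## Appendix A: Preliminary Lemmas

Constants $C,c>0$ may change between occurrences. They depend only on $f_0$, the model, the orders considered and, in Appendix E, the splitting scheme. A constant $C_b$ may also depend on $b$. We take $n$ large throughout. Put

$$
g_f=f/f_0-1,\qquad M=\max_k|a_k|,\qquad D=\{|x|\le3\sqrt\ell\}.
$$

Affine changes of variable preserve likelihood ratios and Hellinger distances. In (2.1) we may therefore take $\Sigma_0=I$. Then

$$
f_0=\phi\, e^\Psi,\qquad\Psi(x)=\log\sum_k\pi_ke^{a_k\cdot x-|a_k|^2/2},
$$

where $\Psi$ is convex and $M$-Lipschitz. In (4.1), we normalize the rightmost of the true components with largest variance to be $N(0,1)$. In both cases $P(X_1\notin D)\le n^{-2}$.

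We use four standard facts.

**(F1)** Let $\mathcal G$ be a pointwise measurable VC-subgraph class with envelope $G$, and let $\Xi=\sup_{g\in\mathcal G}|\sum_{i\le n}\{g(X_i)-Eg(X_i)\}|$. Then $E\Xi\le C\sqrt n\|G\|_2$. Suppose also that $G\le b$ and $\sup_gEg^2\le\sigma^2\le\|G\|_2^2$. With $a=\log(e\|G\|_2/\sigma)$,

$$
P\big(\Xi>C\{\sigma\sqrt{n(a+x)}+b(a+x)\}\big)\le e^{-x},\qquad x>0.
$$

Here $C$ depends only on the VC index. This combines van der Vaart and Wellner (1996, Theorems 2.6.7 and 2.14.1), Chernozhukov et al. (2014, Corollary 5.1) and Bousquet (2002).

**(F2)** Consider a family of sets indexed by finitely many real parameters. Suppose membership can be decided by a fixed number of arithmetic operations, exponentials and comparisons. Then its VC dimension is bounded in terms of the numbers of parameters and operations (Anthony and Bartlett, 1999, Theorem 8.14). This covers the subgraphs of all function classes below. These classes are continuous in Euclidean parameters, hence pointwise measurable.

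**(F3)** Let $\xi_i\in\mathbb R^k$ be independent and centered, and put $B=k\sum_iE|\xi_i|^3$. There is a centered Gaussian vector $Y$ with the covariance of $\sum_i\xi_i$ such that $P(|\sum_i\xi_i-Y|>3)\le CB(1+|\log B|/k)$. This is Yurinskii's coupling (Pollard, 2002, Chapter 10).

**(F4)** If $\sum_jp_j(x)\phi_{\Sigma_j}(x-\mu_j)\equiv0$ for polynomials $p_j$ and distinct pairs $(\mu_j,\Sigma_j)$, then every $p_j$ vanishes. To see this, restrict to a generic line and compare growth rates.

The first lemma uses test functions that vanish at the atoms, as in the method of moments (see Wu and Yang, 2020). We use bounded test functions because the means are unrestricted.

**Lemma 1.** *In (2.1), let $K\ge K_0$, and let $f\in\mathcal F_K$ have covariance parameter $\Sigma$ and mixing distribution $\Gamma=\sum_jw_j\delta_{\mu_j}$. Suppose $\int|f-f_0|\le\epsilon$ for a sufficiently small $\epsilon>0$. With $\eta=\epsilon^{1/(4K)}$,*

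$$
\|\Sigma-I\|\le C\eta,\qquad\big|\Gamma\{|\mu-a_k|\le\eta\}-\pi_k\big|\le C\eta\quad(k\le K_0).
$$

*Proof.* The characteristic functions of $f$ and $f_0$ differ by at most $\epsilon$. Fix a unit vector $u$, and put $\sigma^2=u^\top\Sigma u$ and $\tau^2=|\sigma^2-1|$. Project both distributions on $u$ and remove their common Gaussian factor, of variance $\min(\sigma^2,1)$.

This leaves two laws whose characteristic functions differ by at most $\epsilon e^{t^2/2}$. One is supported on points $\alpha_1,\dots,\alpha_K$, with repetitions allowed. The other is the law of $Y+\tau Z$, where $Z$ is standard normal and independent of $Y$.

The trigonometric polynomial $q(y)=\prod_j\{1-\cos(y-\alpha_j)\}$ vanishes on the support of the first law. It has degree at most $K$, and its coefficients have absolute sum at most $2^K$. Hence $Eq(Y+\tau Z)\le C\epsilon$.

Put $\tau'=\min(\tau,1)$, and suppose $\tau'>0$. Modulo $2\pi$, the density of $Y+\tau Z$ is at most $C/\tau'$. With probability at least $1/2$, this variable is therefore at distance at least $c\tau'$ from all $\alpha_j$ modulo $2\pi$. So $Eq(Y+\tau Z)\ge c\tau'^{2K}$. Since $u$ is arbitrary, $\|\Sigma-I\|\le C\eta^4$.

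It follows that the characteristic functions of $\Gamma$ and $\Gamma_0=\sum_k\pi_k\delta_{a_k}$ differ by $O(\eta^4)$ on bounded sets. Define

$$\omega(y)=1-\prod_{l=1}^d\Big(\frac{\sin y_l}{y_l}\Big)^2.$$

This function is Lipschitz, vanishes at zero, and satisfies $c\min(|y|^2,1)\le\omega(y)\le1$. A product $p$ of at most $K$ translates of $\omega$ is the Fourier transform of a measure with uniformly bounded support and total variation. Thus

$$
\Big|\int p\,d(\Gamma-\Gamma_0)\Big|\le C\eta^4.\tag{A.1}
$$

Taking $p=\prod_k\omega(\cdot-a_k)$ gives $\Gamma\{\min_k|\mu-a_k|>\eta\}\le C\eta^2$. Taking $p=\prod_{k'\ne k}\omega(\cdot-a_{k'})$ then gives the claim for $\pi_k$. ∎

**Lemma 2.** *Let $\kappa=3d+1$ and $0<\delta\le1$. In either model, every $f\in\mathcal B_K(\delta)$ satisfies*

$$
|g_f(x)|\le\mathcal E(x):=\ell^\kappa\big[\{nf_0(x)\}^{-1/2}+\{nf_0(x)\}^{-1}\big],\qquad|x|\le4\sqrt\ell.
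$$

*Proof.* The component covariances of $f$ are bounded below, by Lemma 1 or by (4.1). Hence $h=f-f_0$ is entire and bounded by $C$ on $\{|\operatorname{Im}z|\le1\}$.

Let $Q$ be the cube with center $x$ and side $2/\ell$. Let $p$ be the Taylor polynomial of $h$ at $x$ of degree less than $k=\lceil\ell\rceil$. Cauchy's estimate along lines through $x$ gives

$$\sup_Q|h-p|\le C(\sqrt d/\ell)^k\le n^{-2}.$$

Expansion in Legendre polynomials gives $\sup_Qp^2\le k^{2d}|Q|^{-1}\int_Qp^2$. Therefore $\sup_Q|p|\le k^{2d}|Q|^{-1}\int_Q|p|$.

On $Q$ we have $f_0\le Cf_0(x)$. With $H=H(f,f_0)$, the Cauchy–Schwarz inequality gives

$$
\int_Q|h|\le H^2+2H\Big(\int_Qf_0\Big)^{1/2}\le H^2+CH\sqrt{|Q|f_0(x)}.
$$

Since $h(x)=p(x)$ and $H^2\le L/n$, we obtain $|h(x)|\le C\ell^{3d}L\{1/n+\sqrt{f_0(x)/n}\}$. Divide by $f_0(x)$. ∎

Define the rim of the data cloud and the gain obtained there by

$$
\mathcal R=\{x\in D:\ |\log(nf_0(x))|\le(2\kappa+1)L\},
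$$

$$
\Omega_b(f)=\sum_{i=1}^n\log\{1+g_f(X_i)\}\,\mathbf 1\{X_i\in\mathcal R,\ g_f(X_i)>b\}.
$$

**Lemma 3.** *In either model, let $0<b<1$ and $0<\delta\le b^2$. Then w.h.p.*

$$\Lambda_n(f)\le CbL+\Omega_b(f)\quad\text{for all }f\in\mathcal B_K(\delta),$$

*where $C$ does not depend on $b$ or $\delta$.*

*Proof.* Let $[g]_b$ denote $g$ clipped to $[-b,b]$. Then

$$\log(1+g)\le[g]_b+\log(1+g)\mathbf 1\{g>b\}.$$

W.h.p. every observation lies in $D$ and satisfies $nf_0(X_i)\ge\ell^{-2\kappa-1}$. Indeed, the expected number of exceptions is at most $n^{-1}+|D|\ell^{-2\kappa-1}\to0$. If also $g_f(X_i)>b$, Lemma 2 gives $nf_0(X_i)\le\ell^{2\kappa+1}$. So the second terms sum to $\Omega_b(f)$.

It remains to bound the sum of $[g_f]_b\mathbf 1_D$. For $g>-1$,

$$
[g]_b^2\le6(\sqrt{1+g}-1)^2,\qquad[g]_b\le g+\frac4b(\sqrt{1+g}-1)^2.
$$

As $Eg_f(X_1)=0$, the mean of the sum is at most $4\delta L/b+n^{-1}$. Each summand has second moment at most $\sigma^2:=6\delta L/n$.

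By Lemma 2, an envelope is $G=\max\{\min(b,\mathcal E)\mathbf 1_D,\sigma\}\le b$. Since $\min(1,\mathcal E^2)\le4\ell^{2\kappa}/(nf_0)$,

$$\|G\|_2^2\le4\ell^{2\kappa}|D|/n+\sigma^2.$$

Thus $\log(e\|G\|_2/\sigma)\le CL$. Applying (F1) with $x=L$ bounds the centered sum by $C(\sqrt\delta+b)L$, uniformly in $f$ and w.h.p. Finally, use $\delta\le b^2$. ∎

**Lemma 4.** *In either model, $\inf_{f\in\mathcal F_K}H(f,f_0)>0$ for $K<K_0$. Under (C3), the parameter $\widehat\theta$ of $\widehat f_{K_0}$ satisfies $\widehat\theta-\theta_0=O_p(n^{-1/2})$ after relabeling, where $\theta_0$ is the true parameter.*

*Proof.* In (2.1), the first claim follows from Lemma 1 and $\int|f-f_0|\le2H(f,f_0)$, because each true mean needs its own nearby component.

In (4.1), add to the parameter space of each component a point at infinity, at which its density is zero. This makes the parameter space compact and the density pointwise continuous. If the infimum were zero, a subsequential limit would represent $f_0$ with fewer than $K_0$ components, contrary to (F4).

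For the second claim, we first confine an unknown $\Sigma$ in (2.1) to a compact set. For small $c$, every union of $K$ parallel slabs of half-width $c$ has probability at most $1/4$. These unions form a VC class, so w.h.p. none contains more than half of the sample. If $(\lambda_l,u_l)$ are the eigenpairs of $\Sigma$, then

$$
\log f(x)\le-\frac12\sum_l\Big\{\log(2\pi\lambda_l)+\frac{\min_j\{u_l\cdot(x-\mu_j)\}^2}{\lambda_l}\Big\}.
$$

The average log-likelihood is thus at most $-\frac12\sum_l\{\log(2\pi\lambda_l)+c^2/(2\lambda_l)\}$. This is bounded above, and tends to $-\infty$ if any eigenvalue tends to $0$ or $\infty$. Hence the fitted $\Sigma$ lies in a fixed compact set w.h.p.

Now compactify the component parameters as above, in either model. The log-density is continuous, with values in $[-\infty,C]$. By Jensen's inequality and (F4), its expectation is maximized only at relabelings of $\theta_0$. Wald's consistency theorem (van der Vaart, 1998, Theorem 5.14) gives $\widehat\theta\to\theta_0$ in probability.

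Near $\theta_0$, the first three parameter derivatives of $\log f_\theta(x)$ are bounded by a polynomial in $|x|$. The Fisher information is nonsingular by (F4). The rate follows from the standard result for smooth M-estimators (van der Vaart, 1998, Corollary 5.53). ∎

## Appendix B: Proof of Theorem 1

Fix one split, write $n=n_s$, $v=v_s$ and $\rho=v/n$, and put

$$T(K)=\sum_{i\in J_s}\log\frac{\widehat f_{K,s}(X_i)}{f_0(X_i)}.$$

Condition on the training sample, and write $H_K=H(\widehat f_{K,s},f_0)$. Then

$$Ee^{T(K)/2}=(1-H_K^2/2)^v\le e^{-vH_K^2/2}.$$

Markov's inequality gives

$$P\{T(K)>-vH_K^2+x\}\le e^{-x/2}.\tag{B.1}$$

For $K>K_0$, (3.1) gives $vH_K^2\ge\delta\rho L$ w.h.p. For $K<K_0$, Lemma 4 gives $vH_K^2\ge c\rho n\ge\rho L$.

For $K=K_0$ and $\widehat\theta$ near $\theta_0$, Taylor expansion bounds both the absolute conditional mean and the conditional variance of $T(K_0)$ by $Cv|\widehat\theta-\theta_0|^2$. So $T(K_0)=O_p(1+\rho)$ by Lemma 4.

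By (C2), $\rho L/(1+\rho)\to\infty$. Hence w.h.p. $T(K_0)>T(K)$ for every $K\ne K_0$ with $K\le K_{\max}$. Summing over the $V$ splits proves the theorem. The argument applies equally to (4.1). ∎

## Appendix C: Proofs for a Common Covariance Matrix

### C.1 Proof of Proposition 1

The construction extends the argument of Hartigan (1985). We may assume $\varepsilon<d$. Let

$$\mathcal M=\{\mu\in L\mathbb Z^d:\ 0<|\mu|^2\le\ell/40\},\qquad k=|\mathcal M|=\ell^{d/2-o(1)}.$$

Put $h_\mu=\phi(\cdot-\mu)/f_0$, and let $Z\sim N(0,I)$. Completing squares and using the Lipschitz property of $\Psi$, we obtain, uniformly on $\mathcal M$,

$$
\begin{aligned}
Eh_\mu h_\nu&=e^{\mu\cdot\nu}Ee^{-\Psi(\mu+\nu+Z)}\asymp e^{\mu\cdot\nu-\Psi(\mu+\nu)},\\
Eh_\mu^4&=e^{6|\mu|^2}Ee^{-3\Psi(4\mu+Z)}\le n^{1/5}.
\end{aligned}\tag{C.1}
$$

Thus $\sigma_\mu^2:=Eh_\mu^2-1\to\infty$ uniformly. The standardized scores $\psi_\mu=(h_\mu-1)/\sigma_\mu$ satisfy $E\psi_\mu^4\le n^{1/5}$. For $\mu\ne\nu$,

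$$
-\frac1{\sigma_\mu\sigma_\nu}\le E\psi_\mu\psi_\nu\le Ce^{-|\mu-\nu|^2/2+M|\mu-\nu|},
$$

so all these correlations tend to zero uniformly.

Let $S_\mu=n^{-1/2}\sum_i\psi_\mu(X_i)$. By (F3), with $B\le k^{5/2}n^{-7/20}$, the vector $(S_\mu)$ is w.h.p. within distance $3$ of a Gaussian vector with the same covariance. Divide $\mathcal M$ into $m$ parts of nearly equal size. By Slepian's inequality, the Gaussian maximum over each part is at least $\{1-o_p(1)\}\sqrt{dL}$. Hence w.h.p. there are distinct $\mu_1,\dots,\mu_m$ with

$$S_{\mu_j}\ge z:=\sqrt{(d-\varepsilon/m)L}.$$

Set $g=zn^{-1/2}\sum_j\psi_{\mu_j}$ and $w_j=z/(\sqrt n\sigma_{\mu_j})$. Then

$$f_0(1+g)=\Big(1-\sum_jw_j\Big)f_0+\sum_jw_j\phi(\cdot-\mu_j)\in\mathcal F_K,$$

and $g\ge-1/2$.

Chebyshev's inequality and a union bound give $n^{-1}\sum_i\psi_\mu(X_i)\psi_\nu(X_i)=E\psi_\mu\psi_\nu+o_p(1)$, uniformly over all pairs. Therefore $\sum_ig(X_i)^2=z^2\{m+o_p(1)\}$. Also

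$$
\sum_i|g(X_i)|^3\le m^2z^3n^{-3/2}\sum_{\mu\in\mathcal M}\sum_i|\psi_\mu(X_i)|^3=o_p(1).
$$

Since $\sum_ig(X_i)\ge mz^2$ and $\log(1+g)\ge g-g^2/2-|g|^3$ for $g\ge-1/2$, the log-likelihood ratio is at least $\{m-o_p(1)\}z^2/2$. This exceeds $(md/2-\varepsilon)L$ w.h.p. ∎

### C.2 Proof of Proposition 2

Choose $b$ so that the term $CbL$ in Lemma 3 is at most $\varepsilon L/2$, and let $\delta\le b^2$. It remains to bound $\Omega_b(f)$ uniformly over $\mathcal B_K(\delta)$.

**Step 1: at most $m$ components contribute.** Apply Lemma 1 with $\epsilon=n^{-1/3}$, so that $\eta\ell\to0$. The components whose means lie within $\eta$ of a true mean sum to $\{1+o(1)\}f_0$ on $\{|x|\le4\sqrt\ell\}$. There are at least $K_0$ of them.

Each other component of positive weight equals $\phi(x)\exp\{A(x)+x^\top(I-\Sigma^{-1})x/2\}$ for an affine function $A$. Hence, uniformly over $f\in\mathcal B_K(\delta)$ and $|x|\le4\sqrt\ell$,

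$$
1+g_f=\{1+o(1)\}\Big(1+\sum_{j=1}^mr_j\Big),\tag{C.2}
$$

where each $r_j$ is either zero or of the form $e^{A-\Psi}$. Call a nonzero function $r$ *admissible* if it arises in this way from some $f\in\mathcal B_K(\delta)$.

Put $\beta=b/(2m)$. By (C.2), $g_f\ge r/2$ wherever $r>\beta/e$. Use Lemma 2 and the inequality $g\le C_b(\sqrt{1+g}-1)^2$ for $g\ge\beta/(2e)$. Every admissible $r$ then satisfies

$$
r\le2\mathcal E\ \text{ on }\{r>\beta/e,\ |x|\le4\sqrt\ell\},\qquad
\int_Dr\,\mathbf 1\{r>\beta/e\}f_0\le\frac{C_b\delta L}n.\tag{C.3}
$$

Conversely, if $g_f>b$, then $\max_jr_j>\beta$ and $1+g_f\le c_*\max_jr_j$, where $c_*=2(m+1/\beta)$. Thus

$$
\Omega_b(f)\le\sum_{j=1}^mW(r_j),\qquad
W(r)=\sum_i\log\{c_*r(X_i)\}\mathbf 1\{X_i\in\mathcal R_r\},\tag{C.4}
$$

where $\mathcal R_r=\mathcal R\cap\{r>\beta\}$ and $W(0)=0$. All summands are nonnegative.

**Step 2: each $\mathcal R_r$ lies in one small box.** Let $x,y\in\mathcal R_r$ and $z=(x+y)/2$. Since $\log r$ is concave, $r(z)>\beta$. Then (C.3) gives $\log\{nf_0(z)\}\le(2\kappa+1)L$. On the other hand,

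$$
\log f_0(z)-\frac{\log f_0(x)+\log f_0(y)}2\ge\frac{|x-y|^2}8-\frac{M|x-y|}2.
$$

The left side is at most $(4\kappa+2)L$, so $|x-y|\le C\sqrt L$.

On $D$ we have $\log\{nf_0(x)\}=\ell-|x|^2/2+O(\sqrt\ell)$. So $\mathcal R$ lies within distance $C$ of the sphere of radius $\sqrt{2\ell}$. A maximal $1$-separated subset $\mathcal U$ of $\mathcal R$ therefore satisfies

$$|\mathcal U|\le C\ell^{(d-1)/2}.$$

If $\mathcal R_r$ is nonempty, it lies within distance $L$ of some $u\in\mathcal U$. We have

$$
\log f_0(u+h)-\log f_0(u)=-u\cdot h-\frac{|h|^2}2+\Psi(u+h)-\Psi(u).\tag{C.5}
$$

When $u+h\in\mathcal R$ and $|h|\le L$, this implies $|u\cdot h|\le L^2$. Consequently,

$$
\mathcal R_r\subset Q_u:=\{u+h:\ |h|\le L,\ |u\cdot h|\le L^2\}.
$$

**Step 3: each box needs only a small net.** Let $Q_u'$ be the threefold dilation of $Q_u$ about $u$. It lies in $\{|x|\le4\sqrt\ell\}$. By (C.5), $|\log(nf_0)|\le CL^2$ on $Q_u'$. By (C.3), $\log r\le CL^2$ there, and hence $A-\Psi(u)\le CL^2$.

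Take $x_0\in\mathcal R_r$. Then $A(x_0)-\Psi(u)\ge\log\beta-ML\ge-L^2$. For $y\in Q_u$, the point $2x_0-y$ lies in $Q_u'$, and $A(y)=2A(x_0)-A(2x_0-y)$. It follows that

$$\sup_{Q_u}|A-\Psi(u)|\le CL^2.$$

Affine functions form a space of dimension $d+1$. There is therefore a deterministic set of at most $(CL^2)^{d+1}$ affine functions, one of which satisfies $\widetilde A\le A\le\widetilde A+1$ on $Q_u$. With $\widetilde r=e^{\widetilde A-\Psi}$,

$$
W(r)\le\widetilde W(u,\widetilde A):=\sum_i\log\{ec_*\widetilde r(X_i)\}\,\mathbf 1\{X_i\in Q_u\cap D,\ \widetilde r(X_i)>\beta/e\}.
$$

**Step 4: union bound.** Keep only the pairs $(u,\widetilde A)$ that arise from some admissible $r$. This is a deterministic collection of at most $C\ell^{(d-1)/2}L^{2d+2}$ pairs. Since $\widetilde r\le r$ on $Q_u$, (C.3) gives

$$
Ee^{\widetilde W}\le\Big(1+ec_*\int_Dr\,\mathbf 1\{r>\beta/e\}f_0\Big)^n\le e^{C_b\delta L}.
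$$

With $\varepsilon'=\varepsilon/(2m)$, Markov's inequality yields

$$
P\Big\{\max\widetilde W>\Big(\frac{d-1}2+\varepsilon'\Big)L\Big\}\le CL^{2d+2}\ell^{\,C_b\delta-\varepsilon'}.
$$

This tends to zero if $\delta$ is small enough. Combining it with (C.4) and Lemma 3 completes the proof. ∎

### C.3 Proof of Theorem 2 and Corollary 1

Apply both propositions with $\varepsilon=1/10$. W.h.p.,

$$
\sup_{\mathcal F_K}\Lambda_n-\sup_{\mathcal B_K(\delta)}\Lambda_n\ge\Big(\frac m2-\frac15\Big)L>\frac L4.
$$

Any fit within $L/4$ of the supremum therefore lies outside $\mathcal B_K(\delta)$, which proves (3.1). Theorem 1 gives consistency. Its proof uses no optimality property of the fits with $K<K_0$, so Corollary 1 follows as well. ∎

## Appendix D: Proof of Theorem 3

Our normalization gives $f_0\ge c\phi$ on $\mathbb R$ and $f_0\le C\phi$ on $[0,\infty)$. For positive $\mu,\nu\in\mathcal M$, the estimates (C.1) become $Eh_\mu h_\nu\asymp e^{\mu\nu}$ and $Eh_\mu^4\le Ce^{6\mu^2}$. The argument of Appendix C.1, applied to the positive grid points with $m=1$, shows that

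$$\sup_{\mathcal F_K}\Lambda_n\ge2L/5\quad\text{w.h.p.}$$

We show that $\sup_{\mathcal B_K(\delta)}\Lambda_n\le L/10$ w.h.p. for small $\delta$. Choose $b$ so that $Cb\le1/20$ in Lemma 3, and let $\delta\le b^2$.

Points of $\mathcal R$ satisfy $|x|\ge c\sqrt\ell$. For large $|x|$, we have $\operatorname{sign}(x)(\log f_0)'(x)\le-|x|/2$. Hence $\mathcal R$ consists of two intervals, each of length at most $CL/\sqrt\ell$. By Lemma 2, $nf\le\ell^C$ on $\mathcal R$ for all $f\in\mathcal B_K(\delta)$.

Fix one of these intervals, $J$. For a component of $f$, put $q(x)=\log\{nw\phi_{\sigma^2}(x-\mu)\}$. Discard the components with $q<-(2\kappa+2)L$ throughout $J$. Their sum is at most $Kf_0/\ell$ on $J$.

Each remaining component has a point $x_0\in J$ with $|q(x_0)|\le CL$. This forces $(x_0-\mu)^2/\sigma^2\le C\ell$, and so $|q'(x_0)|\le C\sqrt\ell$. Also $|q''|\le1/\lambda$. Thus, on $J$, the function $q$ is within $o(1)$ of an affine function bounded by $CL$.

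Discretize these affine functions on both intervals. We obtain a deterministic family of at most $(C_bL)^{4K}$ functions on $\mathcal R$ such that, for each $f\in\mathcal B_K(\delta)$, some member $\widetilde f$ satisfies

$$\widetilde f\le f\le e^{b/10}\widetilde f+Kf_0/\ell\quad\text{on }\mathcal R.$$

Keep only the members that are used. Wherever $g_f>b$ on $\mathcal R$, we have $\widetilde f>(1+b/2)f_0$ and $f\le2\widetilde f$. Therefore

$$
\Omega_b(f)\le\widetilde W:=\sum_i\log\frac{2\widetilde f(X_i)}{f_0(X_i)}\,\mathbf 1\{X_i\in\mathcal R,\ \widetilde f(X_i)>(1+b/2)f_0(X_i)\}.
$$

On $\{f>(1+b/2)f_0\}$ we have $f\le C_b(\sqrt f-\sqrt{f_0})^2$. Since $\widetilde f\le f$, it follows that $Ee^{\widetilde W}\le e^{C_b\delta L}$. Hence

$$P(\max\widetilde W>L/20)\le(C_bL)^{4K}\ell^{\,C_b\delta-1/20}\to0$$

for small $\delta$. Lemma 3 now gives the claimed upper bound. The fit thus lies outside $\mathcal B_K(\delta)$ w.h.p., which is (3.1). Appendix B gives consistency. ∎

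## Appendix E: Proof of Theorem 4

We show that CV prefers order $K_0+1$ under a contiguous alternative, and then transfer this event to $f_0$. Here $\mathcal F_K$ denotes the restricted model, and norms are taken in $L^p(f_0)$.

**Step 1: local geometry.** Bounds of the following kind go back to Chen (1995) and Gassiat and van Handel (2014). As the covariance is known, the argument for (A.1) gives

$$\Big|\int p\,d(\Gamma-\Gamma')\Big|\le C\int|f-f'|\tag{E.1}$$

for any two location mixtures $f,f'$ with mixing distributions $\Gamma,\Gamma'$.

Let $f\in\mathcal F_{K_0+1}$ and $\epsilon=\|g_f\|_1$. Since $\Theta$ is bounded, (E.1) implies $\int\min_k|\mu-a_k|^2d\Gamma\le C\epsilon$. Expanding each component about its nearest true mean gives

$$
f-f_0=\sum_k\{\alpha_k\phi(\cdot-a_k)+\beta_k\cdot\nabla\phi(\cdot-a_k)\}+R,\qquad|R(x)|\le C\epsilon e^{C|x|}f_0(x).
$$

The finite sum has Lebesgue $L^1$ norm at most $C\epsilon$. By (F4), its coefficients are $O(\epsilon)$. Thus $|g_f(x)|\le C\|g_f\|_1e^{C|x|}$.

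Consequently, the class $\mathcal G=\{g_f/\|g_f\|_2:f\in\mathcal F_{K_0+1},\ f\ne f_0\}$ has envelope $G=Ce^{C|x|}$, and $\|u\|_1\ge c$ for all $u\in\mathcal G$. By (F1) and (F2), uniform laws of large numbers hold for $u^2$ and $u_-^2$.

**Step 2: expansion under $f_0$.** Following Gassiat (2002), use $\log(1+g)\le g-g_-^2/2$. Since $Eu=0$, we have $Eu_-^2\ge\|u\|_1^2/4\ge c$. Write $\widehat g=\widehat f/f_0-1$ for a fit of order $K_0$ or $K_0+1$. Then w.h.p.

$$-1\le O_p(\sqrt N)\|\widehat g\|_2-cN\|\widehat g\|_2^2,$$

so $\|\widehat g\|_2=O_p(N^{-1/2})$.

Also $\max_iG(X_i)=o_p(\sqrt N)$. Hence, for each training or validation set $I$,

$$
\sum_{i\in I}\log\{1+g_f(X_i)\}=\sum_{i\in I}g_f(X_i)-\frac{|I|}2\|g_f\|_2^2+o_p(1),\tag{E.2}
$$

uniformly over bounded values of $\sqrt N\|g_f\|_2$. In particular, the validation log-likelihood ratios of order $K_0$ are $O_p(1)$. By Lemma 4 and (B.1), $P(\widehat K<K_0)\to0$.

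**Step 3: a contiguous alternative.** Choose $\mu_*\in\Theta$ distinct from the true means, and define the standardized score $\psi_{\mu_*}$ as in Appendix C.1. For a constant $A\ge1$, put

$$g_N=A\psi_{\mu_*}/\sqrt N,\qquad f_N=f_0(1+g_N)\in\mathcal F_{K_0+1}.$$

Let $Q_N$ be the law of the sample under $f_N$. Its likelihood ratio has second moment $(1+A^2/N)^N\le e^{A^2}$. So every event $E$ satisfies

$$Q_N(E)^2\le e^{A^2}P(E).\tag{E.3}$$

The rate for $\widehat g$ and the expansion (E.2) therefore also hold under $Q_N$.

Let $\Xi$ be $N^{-1/2}$ times the largest absolute $Q_N$-centered sum of a function in $\mathcal G$ over any of the $2V$ index sets. By (F1), there is a constant $z$, independent of $A$, such that $Q_N(\Xi>z)\le1/4$ for large $N$.

Under $Q_N$, the mean of $g_f(X_i)$ is $\langle g_f,g_N\rangle$. Put $\Delta=\sqrt N\|g_f-g_N\|_2$. On an event of $Q_N$-probability at least $1/2$, (E.2) gives

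$$
\Big|\sum_{i\in I}\log\{1+g_f(X_i)\}-\frac{|I|}{2N}(A^2-\Delta^2)\Big|\le z(\Delta+A)+1.\tag{E.4}
$$

This holds simultaneously for all the sets $I$, for $f=f_N$, and for all fits of orders $K_0$ and $K_0+1$.

A fit of order $K_0+1$ has training log-likelihood at least that of $f_N$ minus $1$; we include this w.h.p. requirement in the event. Then (E.4) gives $c\Delta^2\le z(\Delta+2A)+3$, so $\Delta^2\le CA$. Its validation log-likelihood ratio is thus at least $v_sA^2/(2N)-CA$.

A fit of order $K_0$ has only $K_0$ means $\mu_j$. The mixing distribution of $f_N$ has $K_0+1$ fixed atoms, each of weight at least $cA/\sqrt N$. One of these atoms is at distance at least $c$ from every $\mu_j$. Applying (E.1) with $p=\prod_j\omega(\cdot-\mu_j)$ gives $\Delta\ge cA$. For large $A$, (E.4) bounds its validation log-likelihood ratio by $v_sA^2/(2N)-cA^2$.

Fix $A$ large enough. Then $Q_N\{\mathrm{CV}(K_0+1)>\mathrm{CV}(K_0)\}\ge1/2$ for large $N$. By (E.3), the same event has probability at least $e^{-A^2}/4$ under $f_0$. Since $P(\widehat K<K_0)\to0$, the theorem follows. ∎
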